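# The scalogram as a marginal: a short proof of the affine Wigner convolution theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Berge, Berge and Luef's *The affine Wigner distribution* expresses the scalogram as an affine convolution of two affine Wigner distributions. We prove it from the definitions, using two one-variable substitutions and Plancherel's theorem on the line. The proof uses no orthogonality relation, covariance property or quantization. The printed statement contains a measure error and a sign error. We prove both correct forms of it, under weaker hypotheses. We also give a short proof of the paper's other headline theorem, on best approximation.

## 1. Statement

We use the conventions and numbering of the December 2019 arXiv version of [1]. Let $\hat f(r)=\int f(t)e^{-2\pi irt}\,dt$ and $H=L^2(\mathbb R_+,dr/r)$. The scalogram of $f,g\in L^2(\mathbb R)$ is
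$$
\mathrm{SCAL}_gf(x,a)=|\mathcal W_gf(x,a)|^2,\qquad 
\mathcal W_gf(x,a)=\frac1{\sqrt a}\int_{\mathbb R}f(t)\,\overline{g\Big(\frac{t-x}{a}\Big)}\,dt .
$$

The positive function $\lambda(u)=ue^u/(e^u-1)$, with $\lambda(0)=1$, has $\lambda(-u)=u/(e^u-1)$. Hence
$$
\lambda(u)=e^u\lambda(-u),\qquad \lambda(u)-\lambda(-u)=u. \tag{1}
$$
For a Borel function $\psi$ on $\mathbb R_+$, put
$$
K_\psi(u,b)=\psi(b\lambda(u))\,\overline{\psi(b\lambda(-u))}.
$$
The *affine Wigner distribution* of $\psi\in H$ is the Fourier transform of $K_\psi$ in the first variable, taken in the $L^2$ sense:
$$
W^\psi(y,b)=\int_{\mathbb R}K_\psi(u,b)\,e^{-2\pi iyu}\,du .
$$
The proof below shows that this is well defined.

The affine group is $\mathbb R\times\mathbb R_+$ with product $(y,b)(x,a)=(y+bx,ab)$. Its right Haar measure is $d\mu=dy\,db/b$, and its modular function is $\Delta(y,b)=1/b$. Convolution and involution are given by
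$$
(F*G)(z)=\int F(zw^{-1})\,G(w)\,d\mu(w),\qquad I(F)(z)=\Delta(z)\,\overline{F(z^{-1})}.
$$
For $z=(x/a,1/a)$ and $w=(y,b)$, we have $\Delta(zw^{-1})\Delta(w)=a$ and $wz^{-1}=(y-bx,ab)$. The definitions therefore read
$$
\big(I(F)*\Delta G\big)\Big(\frac xa,\frac1a\Big)
=a\iint G(y,b)\,\overline{F(y-bx,ab)}\,\frac{dy\,db}{b}. \tag{2}
$$
For $F,G\in L^2(\mu)$, this integral converges absolutely at every $(x,a)$, by Cauchy–Schwarz.

**Theorem 1.** *The following identities hold for every $x\in\mathbb R$ and $a>0$.*

**(i)** *For all $\phi,\psi\in H$,*
$$
a\left|\int_0^\infty\phi(r)\,\overline{\psi(ar)}\,e^{-2\pi ixr}\,\frac{dr}r\right|^2
=\big(I(W^\psi)*\Delta W^\phi\big)\Big(\frac xa,\frac1a\Big). \tag{3}
$$

**(ii)** *Let $f,g\in L^2(\mathbb R)$, with $\hat g=0$ a.e. on $(-\infty,0)$. For $r>0$, put $\phi(r)=\sqrt r\,\hat f(r)$ and $\psi(r)=\sqrt r\,\hat g(r)$. Then*
$$
\mathrm{SCAL}_gf(x,a)=\frac1a\,\big(I(W^\psi)*\Delta W^\phi\big)\Big(-\frac xa,\frac1a\Big). \tag{4}
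$$

### Relation to the printed statement

Theorem 5.1 of [1] takes $f,g\in L^2(\mathbb R)$ such that $\phi=\hat f$ and $\psi=\hat g$ are supported in $\mathbb R_+$ and belong to $H$. It asserts that the right side of (3) equals $\mathrm{SCAL}_gf(x,a)$.

Read literally, this is false. Take $\hat f=\hat g=\mathbf 1_{[c,2c]}$ with $c>0$, and $(x,a)=(0,1)$. The scalogram equals $c^2$, while both sides of (3) equal $(\log2)^2$. Since $c$ is arbitrary, no normalizing constant repairs the statement.

The slip is in the first display of the proof in [1], which identifies the scalogram with the left side of (3). Parseval's formula produces $e^{2\pi ixr}\,dr$ there, rather than $e^{-2\pi ixr}\,dr/r$.

There are two natural repairs, and Theorem 1 contains both.

- Part (i) keeps the printed right side. It is exactly the identity that the rest of the argument in [1] establishes.
- Part (ii) keeps the printed left side. It covers every pair $f,g$ allowed in [1]. It needs neither $\hat f,\hat g\in H$ nor a support condition on $\hat f$.

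## 2. Previous results and what is new

The distribution $W^\psi$ is, up to normalization and coordinates, the unitary distribution of J. and P. Bertrand [2]. Its covariance and orthogonality relation go back to them. Gayral, Gracia-Bondía and Várilly [3] obtained it from a quantization of the affine group. Rioul and Flandrin [4] wrote the scalogram as an affine smoothing of *classical* Wigner distributions, which is a different identity.

I know of three treatments of the convolution theorem.

1. Berge, Berge and Luef [1] factor the Wigner transform through an isometry between two-variable $L^2$ spaces (their Lemma 3.1, stated without proof). From this they deduce the orthogonality relation (Proposition 3.2). They import covariance under a representation of the affine group from the theory of Bertrand distributions (equation (4.2)). Finally they combine the two properties.
2. Berge, Berge, Luef and Skrettingland [5] identify convolutions of operators with convolutions of their affine Weyl symbols. They build on the quantization isomorphism of [3].
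3. Berge and Halvdansson [6] construct a Weyl quantization for a class of exponential Lie groups and deduce the corresponding identity on those groups.

The last two develop more general theories. For the present theorem, the first is the simplest.

What is new here is a direct proof, together with the correction above. We multiply the signal by the window *first* and then apply a single scalar identity to the product. That identity is the Mellin marginal of $W$ at the origin. The marginal is known [1, Proposition 3.4], but we prove what we need in one line, without the Mellin transform.

The idea of windowing first and then taking a marginal comes from the classical spectrogram; I know it from Claasen and Mecklenbräuker [7]. The two identities (1) are all that is needed to make it work in the affine setting.

## 3. Proof of Theorem 1

**Step 1.** For $h\in L^1(\mathbb R_+,dr/r)$, substitute $s=b\lambda(-u)$ with $u$ fixed, and then $r=se^u$ with $s$ fixed. By the first identity in (1),
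$$
\iint K_h(u,b)\,\frac{du\,db}b
=\iint h(se^u)\,\overline{h(s)}\,\frac{du\,ds}s
=\left|\int_0^\infty h(r)\,\frac{dr}r\right|^2. \tag{5}
$$
For $|h|$ this computation is valid by Tonelli's theorem, and that justifies Fubini's theorem for $h$.

Taking $h=|\psi|^2$ shows that $K_\psi\in L^2(du\,db/b)$ for $\psi\in H$. So $K_\psi(\cdot,b)\in L^2(\mathbb R)$ for a.e. $b$, and $W^\psi$ is a well-defined element of $L^2(\mu)$.

**Step 2.** Fix $(x,a)$ and take
$$
h(r)=\phi(r)\,\overline{\psi(ar)}\,e^{-2\pi ixr},
$$
which lies in $L^1(dr/r)$ by Cauchy–Schwarz. By the second identity in (1),
$$
K_h(u,b)=K_\phi(u,b)\,\overline{K_\psi(u,ab)\,e^{2\pi ibxu}} .
$$
Plancherel's theorem in $u$ now gives, for a.e. $b$,
$$
\int_{\mathbb R}K_h(u,b)\,du=\int_{\mathbb R}W^\phi(y,b)\,\overline{W^\psi(y-bx,ab)}\,dy .
$$
Integrate against $a\,db/b$. By (5) on the left and (2) on the right, the result is (3).

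For (ii), note that $\phi,\psi\in H$, and that Plancherel's theorem gives
$$
\mathcal W_gf(x,a)=\sqrt a\int_0^\infty\hat f(r)\,\overline{\hat g(ar)}\,e^{2\pi ixr}\,dr
=\int_0^\infty\phi(r)\,\overline{\psi(ar)}\,e^{2\pi ixr}\,\frac{dr}r .
$$
So (4) is (3) with $-x$ in place of $x$, divided by $a$. $\qquad\blacksquare$

## 4. Comparison with the earlier proof

The two properties on which the proof in [1] rests are now consequences of the theorem.

**Orthogonality.** At $(x,a)=(0,1)$, identity (3) says that
$$
\langle W^\phi,W^\psi\rangle_{L^2(\mu)}=|\langle\phi,\psi\rangle_H|^2 . \tag{6}
$$

**Covariance.** Let $\phi(r)=e^{2\pi ixr}\psi(ar)$ and $V(y,b)=W^\psi(y-bx,ab)$. By (2), (3) and (6), the numbers $\|W^\phi\|^2$, $\|V\|^2$ and $\langle W^\phi,V\rangle$ all equal $\|\psi\|_H^4$. Hence $W^\phi=V$, which is (4.2) of [1].

Step 1 also gives the whole Mellin marginal. For $\psi\in H\cap L^1(dr/r)$ and $h(r)=\psi(r)r^{-2\pi iy}$, we have $K_h=K_\psi e^{-2\pi iyu}$. Thus (5) becomes
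$$
\int_0^\infty W^\psi(y,b)\,\frac{db}b=\left|\int_0^\infty\psi(r)\,r^{-2\pi iy}\,\frac{dr}r\right|^2 .
$$
In [1] this is proved for Schwartz functions, using the isometry, dilation and inversion formulas for the Mellin transform.

Any proof of Theorem 1 also proves its special case (6). The usual direct proof of (6) already requires a change of variables and Plancherel's theorem. Section 3 obtains all of (3) from those same two operations. This is the sense in which it is simpler: the factorization lemma, the orthogonality relation and the covariance property are no longer preliminary steps, and no group representation is introduced.

## 5. The approximation theorem

The introduction of [1] highlights one other theorem, proved there as Theorem 8.1 and Corollary 8.2. That proof uses the quantization isomorphism of [3] and a spectral expansion converging in Hilbert–Schmidt norm. For the classical Wigner distribution, see [8]. We show that completing a square suffices.

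Define $W^{\phi,\psi}$ in the same way as $W^\psi$, starting from $\phi(b\lambda(u))\overline{\psi(b\lambda(-u))}$. For $F\in L^2(\mu)$, the operator $A_F$ on $H$ is defined by
$$
\langle A_F\psi,\phi\rangle_H=\langle F,W^{\phi,\psi}\rangle_{L^2(\mu)} .
$$

**Theorem 2.** *Let $F\in L^2(\mu)$ be real-valued. Then $A_F$ is self-adjoint and Hilbert–Schmidt, with $\|A_F\|_{HS}=\|F\|$. Put $m=\max\operatorname{Spec}(A_F)$, which is nonnegative. Then*
$$
\min_{\psi\in H}\|F-W^\psi\|=\sqrt{\|F\|^2-m^2}.
$$
*In particular, the minimum is $\sqrt{\|A_F\|_{HS}^2-\|A_F\|_{op}^2}$ when $m=\|A_F\|_{op}$.*

*If $m=0$, the only closest affine Wigner distribution is $0$. If $m>0$, the closest ones are the functions $mW^\psi$, with $\psi$ a unit vector in $\ker(A_F-m)$. They correspond bijectively to the complex lines in that eigenspace.*

**Proof.** The two substitutions of Step 1 show that
$$
(u,b)\mapsto(r,s)=(b\lambda(u),b\lambda(-u))
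$$
is a bijection onto $\mathbb R_+^2$ that carries $du\,db/b$ to $dr\,ds/(rs)$. Let $k(r,s)$ be the inverse Fourier transform of $F$ in its first variable, written in the coordinates $(r,s)$. By Plancherel's theorem, $\|k\|_{L^2(dr\,ds/(rs))}=\|F\|$ and
$$
\langle F,W^{\phi,\psi}\rangle=\iint k(r,s)\,\psi(s)\,\overline{\phi(r)}\,\frac{dr\,ds}{rs}.
$$
So $A_F$ has integral kernel $k$, and $\|A_F\|_{HS}=\|F\|$.

Since $F$ is real and $u\mapsto-u$ exchanges $r$ and $s$, we have $k(s,r)=\overline{k(r,s)}$. Thus $A_F$ is compact and self-adjoint on an infinite-dimensional space. It follows that $m\ge0$, that the operator $m-A_F$ is positive, and that $m$ is an eigenvalue if $m>0$.

Every affine Wigner distribution has the form $tW^\psi=W^{\sqrt t\,\psi}$ with $t\ge0$ and $\|\psi\|_H=1$. By (6), $\|W^\psi\|=1$, so
$$
\begin{aligned}
\|F-tW^\psi\|^2&=\|F\|^2-2t\langle A_F\psi,\psi\rangle+t^2\\
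&=\|F\|^2-m^2+(t-m)^2+2t\,\langle(m-A_F)\psi,\psi\rangle .
\end{aligned}
$$
The last two terms are nonnegative. They both vanish exactly when $t=m$ and either $m=0$ or $A_F\psi=m\psi$. This gives the minimum and all the minimizers.

Finally, for unit vectors $\phi$ and $\psi$, (6) gives $\|W^\phi-W^\psi\|^2=2-2|\langle\phi,\psi\rangle|^2$. This vanishes exactly when $\phi$ and $\psi$ span the same complex line. $\qquad\blacksquare$

Theorem 8.1 of [1] states that, for $m>0$, the number of minimizers equals the multiplicity of $m$. Theorem 2 corrects this count. There is one minimizer if $m$ is simple, and a continuum of them otherwise. The second case occurs for $F=W^{e_1}+W^{e_2}$ with $e_1,e_2$ orthonormal, where $A_F$ is a projection of rank two.
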